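\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm{O}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem*{rig}{Rigidity Conjecture}
\newtheorem{theorem}{Theorem}[section]
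\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Polyhedra with vanishing Dehn invariant and the Strong Bellows Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a polyhedron in the complexified three-dimensional sphere, or Lobachevsky space, has zero Dehn invariant if and only if a multiple of it is scissors congruent to a polyhedron whose dihedral angles are multiples of~$\pi/24$. Equivalently, a multiple of it is scissors congruent to a polyhedron glued from copies of three fixed spherical triangles. Thus polyhedra with these three faces span the whole rational Bloch group of~$\C$. We deduce that the Strong Bellows Conjecture for complex flexions is equivalent to the Rigidity Conjecture of algebraic $K$-theory. Neither ideal vertices nor degenerate faces are used.
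\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be the quadric $\langle x,x\rangle=1$ in~$\C^4$, where $\langle\cdot,\cdot\rangle$ is the standard bilinear form. It is the common complexification of the sphere~$\bS^3$ and Lobachevsky space~$\bH^3$. A \textit{polyhedron} in~$\X$ is a closed oriented surface made of non-degenerate triangles with vertices in~$\X$. A \textit{complex flexion} is a continuous motion of the vertices in~$\X$ that keeps all edge lengths fixed. A polyhedron~$P$ has a \textit{scissors congruence class}~$[P]$, which we take with rational coefficients, and a \textit{Dehn invariant}
\begin{equation}\label{eq_Dehn}
\D(P)=\sum_{e}\exp(2i\ell_e)\otimes\exp(2i\varphi_e)\in\C^*\otimes\C^*\otimes\Q ,
\end{equation}
where $\ell_e$ is the length of an edge~$e$ and $\varphi_e$ is the oriented dihedral angle at it. Precise definitions are given in Section~\ref{section_def}. For bounded polyhedra in~$\bH^3$, equality of classes is ordinary scissors congruence, see Section~\ref{section_real}.

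Sabitov~\cite{Sab98} and Gaifullin~\cite{Gai14b} proved that a flexion in Euclidean space~$\E^n$, $n\ge3$, preserves volume. The same holds in Lobachevsky spaces, by Gaifullin~\cite{Gai15} in odd dimensions and by a recent preprint of Li~\cite{Li26} in general. These proofs all make essential use of non-real configurations. Connelly's \textit{Strong Bellows Conjecture}~\cite{Con79} asserts that a flexion preserves the scissors congruence class as well. Gaifullin and Ignashchenko~\cite{GaIg17} showed that the Dehn invariant does not change under flexions in~$\E^n$, or under flexions of bounded polyhedra in odd-dimensional Lobachevsky spaces. By the theorems of Sydler~\cite{Syd65} and Jessen~\cite{Jes72}, this settled the conjecture in~$\E^3$ and~$\E^4$.

In non-Euclidean geometry the last step is missing, because the kernel of the Dehn invariant is poorly understood. It is governed by the Bloch group~$\CB(\C)$, see~\cite{DuSa82},~\cite{Dup01}, and it is not even known to be countable. Countability would follow from the following conjecture, see~\cite[5.4]{Sus87} and the discussion in~\cite{dJ20}.

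\begin{rig}
The natural homomorphism $\CB(\Qb)\to\CB(\C)$ is surjective.
\end{rig}

One could hope that flexible polyhedra are so special that this difficulty does not concern them. This leads to a question of independent interest. The evident reason for~\eqref{eq_Dehn} to vanish is that all angles, or all lengths, are rational multiples of~$\pi$. Coxeter polyhedra and the rational tetrahedra of Cheeger and Simons~\cite{ChSi85} are of this kind. \textit{Is this the only reason, up to scissors congruence?} For angles in~$\E^3$ the answer is yes, since by Sydler's theorem a polytope with zero Dehn invariant is scissors congruent to a cube. Our main result gives the same answer in~$\X$.

\begin{theorem}\label{thm_main}
For a polyhedron $P$ in~$\X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\D(P)=0$.
\item[(b)] A positive multiple of~$[P]$ is the class of a polyhedron in which the side lengths of every face form one of the triples
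\begin{equation}\label{eq_triples}
\frac{\pi}{24}\,(12,12,12),\qquad \frac{\pi}{24}\,(12,11,10),\qquad \frac{\pi}{24}\,(12,11,2).
\end{equation}
\item[(c)] A positive multiple of~$[P]$ is the class of a polyhedron all of whose dihedral angles are integer multiples of~$\pi/24$.
\end{enumerate}
\end{theorem}

The kernel of~$\D$ turns out to be isomorphic to the rational Bloch group of~$\C$. So three rigid triangles already produce this whole group, and the hope expressed above fails for complex flexions.

\begin{theorem}\label{thm_equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The Rigidity Conjecture is true.
\item[(b)] The scissors congruence class of every polyhedron in~$\X$ is constant during every complex flexion.
\item[(c)] Statement \textnormal{(b)} holds for polyhedra glued from the three triangles~\eqref{eq_triples}.
\end{enumerate}
\end{theorem}

\begin{remark}
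The triangles~\eqref{eq_triples} are real spherical triangles, but the polyhedra that we build from them have non-real vertices. We do not prove the analogue of Theorem~\ref{thm_main} inside $\bS^3$ or~$\bH^3$, and we do not deduce the Rigidity Conjecture from the Strong Bellows Conjecture for real flexions alone. The case of~$\E^n$, $n\ge5$, is not settled here either.
\end{remark}

The proof of Theorem~\ref{thm_main} has two parts. First, we write a class with zero Dehn invariant as a combination of explicit polyhedra with $14$ faces. In each of them only one edge can have length incommensurable with~$\pi$, and all these edges lie on one line. Second, we turn the vanishing of the Dehn invariant, which is a relation among tensors, into an exact cancellation of these edges among rotated copies of the polyhedra. This step rests on the flatness of the completion of a group ring.

In the first part we construct a homomorphism from the scissors congruence group to the pre-Bloch group, of the kind predicted by Goncharov~\cite[Conjecture~6.2]{Gon99}, see also~\cite{Unv26}. Our formula for it is modelled on Lobachevsky's formula for the volume of an orthoscheme. A far-reaching generalization of the latter is due to Rudenko~\cite{Rud23}.

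\section{Basic definitions and notation}\label{section_def}

Throughout, $F$ is an algebraically closed field containing~$\Qb$, and $V=F^4$ carries the standard bilinear form. The field is omitted from the notation when $F=\C$. For a field~$E$ we put $A(E)=E^*\otimes\Q$. We write $\omega^+$ and~$\omega^-$ for the symmetric and antisymmetric parts of a tensor $\omega\in A\otimes A$, and identify $a\wedge b$ with $(a\otimes b)^-$.

\subsection{Polyhedra and configuration spaces}
A subspace of~$V$ is \textit{regular} if the form is non-degenerate on it. A \textit{non-degenerate triangle} is a triple of linearly independent unit vectors, any two or three of which span a regular subspace. The length~$\ell$ of a side~$(x,x')$ is given by $\cos\ell=\langle x,x'\rangle$.

Let $K$ be a closed oriented surface, possibly disconnected, glued from finitely many triangles along their sides. A \textit{polyhedron} of type~$K$ assigns a unit vector~$x_u$ to each vertex~$u$ so that all faces become non-degenerate triangles. The sum of the oriented faces is a $2$-cycle. Conversely, any integral $2$-cycle of non-degenerate triangles comes from a polyhedron: glue oppositely oriented copies of each side in pairs.

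The polyhedra in~$\X$ of type~$K$ with given edge lengths form a complex algebraic set~$\Sigma$, with equations $\langle x_u,x_u\rangle=1$ and $\langle x_u,x_{u'}\rangle=\cos\ell_{uu'}$. A complex flexion is a continuous path in~$\Sigma$.

\subsection{Scissors congruence}
We use the standard description of scissors congruence by flags, cf.~\cite[Chapters~2 and~3]{Dup01},~\cite{Cat03}. Consider the simplicial complex of increasing chains of regular subspaces of dimensions $1$, $2$,~$3$. Its $2$-simplices are \textit{flags} $\Phi=(L,W,U)$. Let $\St$ be the space of its $2$-cycles with rational coefficients. By the definition of a cycle,
\begin{equation}\label{eq_cycle}
\sum n_\Phi\,\chi(\Phi)=0\quad\text{if $\textstyle\sum n_\Phi\Phi\in\St$ and $\chi(\Phi)$ depends on only two members of $\Phi$.}
\end{equation}
The \textit{scissors congruence group} is
$$
\CS(F)=\St\big/\bigl\langle\, gc-\det(g)\,c \ :\ g\in\rO_4(F),\ c\in\St\,\bigr\rangle .
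$$
For a non-degenerate triangle put
$$
\fl(x_0,x_1,x_2)=\sum_{\pi\in S_3}\sgn(\pi)\,\bigl(Fx_{\pi(0)},\ Fx_{\pi(0)}+Fx_{\pi(1)},\ Fx_0+Fx_1+Fx_2\bigr).
$$
Summing over the faces of a polyhedron~$P$, we get a cycle $\fl(P)\in\St$. Its class is denoted by~$[P]$.

Let $\gamma$ be a $1$-cycle composed of edges $(L,W)$, where $\dim L=1$ and $\dim W=2$. For a general line~$m$, all the subspaces $m$, $L+m$, $W+m$ are regular, and we define $\cone_m(\gamma)$ by linearity from
$$
\cone_m(L,W)=(L,W,W+m)-(L,L+m,W+m)+(m,L+m,W+m).
$$
The boundary of this chain is $(L,W)$ plus terms that depend only on~$L$ or only on~$W$. Hence
\begin{equation}\label{eq_cone}
\partial\cone_m(\gamma)=\gamma .
\end{equation}
For $c\in\St$ we write $c=\sum_Uc_U$, where $c_U$ collects the flags with last member~$U$. Then $\partial c_U$ is a $1$-cycle of the above kind inside~$U$, and $\sum_U\partial c_U=0$. The reflection in~$U$ is denoted by~$r_U$.

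\subsection{Dehn invariant}
A \textit{frame} for a flag $\Phi=(L,W,U)$ is a matrix $f\in\SO_4(F)$ whose first one, two, and three columns span $L$, $W$, and~$U$. It is unique up to changing the signs of an even number of columns. Fix a general vector $v\in V$, let $(v_1,\dots,v_4)=f^{-1}v$, and put
$$
\lambda_\Phi=\frac{v_1+iv_2}{v_1-iv_2}\,,\qquad \mu_\Phi=\frac{v_3+iv_4}{v_3-iv_4}\,,\qquad
\D\Bigl(\sum n_\Phi\Phi\Bigr)=\sum n_\Phi\,\lambda_\Phi\otimes\mu_\Phi\in A(F)\otimes A(F).
$$
A change of frame either preserves both $\lambda_\Phi$ and~$\mu_\Phi$ or inverts both, so it does not affect~$\D$.

For all flags with a given~$W$, choose frames that induce the same orientation of~$W$. Then $\lambda_\Phi=\lambda_L$ depends only on~$L$, and $\mu_\Phi=\mu_U$ only on~$U$. The ratios $\lambda_L/\lambda_{L'}$ and $\mu_U/\mu_{U'}$ are independent of~$v$. Over~$\C$ they equal $\exp(2i\ell)$ and~$\exp(2i\varphi)$, where $\ell$ is the oriented angle between $L$ and~$L'$, and $\varphi$ is the oriented angle between $U$ and~$U'$. The part of a cycle with middle member~$W$ is a combination of chains
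$$
(L,W,U)-(L',W,U)-(L,W,U')+(L',W,U'),
$$
and such a chain contributes $(\lambda_L/\lambda_{L'})\otimes(\mu_U/\mu_{U'})$. So $\D$ does not depend on~$v$. It follows that $\D(gc)=\det(g)\D(c)$, so $\D$ is defined on~$\CS(F)$. Each edge of a polyhedron gives one chain of the displayed form, and we recover~\eqref{eq_Dehn}.

\subsection{The Bloch group}\label{subsection_Bloch}
Let $E$ be a field of characteristic zero. The (rational) \textit{pre-Bloch group} $\CP(E)$ is the $\Q$-vector space generated by quadruples of distinct points of~$\mathbb{P}^1(E)$, subject to $\mathrm{PGL}_2(E)$-invariance and the \textit{five-term relations}
$$
\sum_{j=0}^4(-1)^j(z_0,\dots,\widehat{z_j},\dots,z_4)=0 .
$$
The generator with cross-ratio~$z$ is denoted by~$[z]$. The generators are alternating in the four points, that is, $[1/z]=[1-z]=-[z]$. The \textit{Bloch group} $\CB(E)$ is the kernel of
$$
\delta\colon\CP(E)\to\Lambda^2A(E),\qquad \delta[z]=z\wedge(1-z).
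$$
A place of~$E$ with residue field of characteristic zero induces a specialization homomorphism of pre-Bloch groups, with the convention $[0]=[1]=[\infty]=0$. We need three known results.
\begin{enumerate}
\item[(B1)] The map $\CB(E)\to\CB(E(t_1,\dots,t_n))$ is an isomorphism. Consequently, if $\alpha\in\CP(E(t_1,\dots,t_n))$ and $\delta\alpha\in\Lambda^2A(E)$, then $\alpha$ takes the same value at all points of~$E^n$ where its arguments are defined and differ from $0$ and~$1$. See \cite[Corollary~5.6]{Sus91} and~\cite[Section~3]{dJ20}.
\item[(B2)] Every element of $\CB(\overline{E})$ fixed by $\Gal(\overline{E}/E)$ comes from~$\CB(E)$. This follows by transfer from the natural isomorphism $\CB(E)\cong K_3^{\mathrm{ind}}(E)\otimes\Q$ of \cite[Theorem~5.2]{Sus91}.
\item[(B3)] There is a natural isomorphism $H_3(\SL_2(F);\Q)\cong\CB(F)$ (the Bloch--Wigner theorem, see \cite[Theorem~4.10]{DuSa82}).
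\end{enumerate}

\section{The kernel of the Dehn invariant}

\begin{propos}\label{propos_beta}
There is a homomorphism $\beta\colon\CS(F)\to\CP(F)$, natural for embeddings of fields over~$\Qb$, such that $\delta\beta(c)=\D(c)^-$.
\end{propos}

\begin{proof}
Identify $F^2\otimes F^2$ with~$V$ by sending $p\otimes q$ to the vector~$v$ with
$$
v_1+iv_2=p_1q_1,\quad v_1-iv_2=p_2q_2,\quad v_3+iv_4=p_1q_2,\quad v_3-iv_4=-p_2q_1 .
$$
This gives the usual double covering $\SL_2(F)\times\SL_2(F)\to\SO_4(F)$.

Let $c=\sum n_\Phi\Phi\in\St$. Fix a general pair $(p^0,q^0)$ and use $p^0\otimes q^0$ as the auxiliary vector in the definition of~$\D$. For each flag~$\Phi$ of~$c$, lift a frame to a pair $(g,h)$ and put $p=g^{-1}p^0$, $q=h^{-1}q^0$. Then $p\otimes q=(v_1,\dots,v_4)$ is the auxiliary vector written in this frame. Put
$$
s=\frac{p_1}{p_2},\quad t=\frac{q_1}{q_2},\quad u=\frac{1+st}{s+t}=\frac{v_1}{iv_4},\quad
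\kappa=\frac{p_1^2-p_2^2}{q_1^2-q_2^2},\quad \nu=\frac{q_1q_2}{p_1p_2},
$$
so that $\lambda_\Phi=st$ and $\mu_\Phi=-s/t$. Define
$$
\psi(\Phi)=[ut]+[u/t]-[us]-[u/s],\qquad \beta(c)=\sum n_\Phi\,\psi(\Phi).
$$

Rotations of the frame in its coordinate planes act as follows, with $\rho\in F^*$:
\begin{align*}
(1,2)&:\quad (p_1,p_2,q_1,q_2)\mapsto(\rho p_1,\rho^{-1}p_2,\rho q_1,\rho^{-1}q_2),\\
(3,4)&:\quad (p_1,p_2,q_1,q_2)\mapsto(\rho p_1,\rho^{-1}p_2,\rho^{-1}q_1,\rho q_2),\\
(2,3)&:\quad p_1\pm p_2\mapsto\rho^{\pm1}(p_1\pm p_2),\qquad q_1\pm q_2\mapsto\rho^{\mp1}(q_1\pm q_2).
\end{align*}
The three rotations with $\rho=i$ generate the even sign changes. They send $(s,t)$ to $(-s,-t)$ or to $(1/s,1/t)$, and they preserve $v_1$, $v_4$, $\kappa$, $\nu$ up to sign. Hence $\psi(\Phi)$ and the classes of $v_1$, $v_4$, $\kappa$, $\nu$ in~$A(F)$ do not depend on the frame or its lift.

Put $m_s=(s-s^{-1})/(s+t)$. Then $1-u/s=m_s$ and $1-us=-st\,m_s$, so
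$$
\delta\bigl([us]+[u/s]\bigr)=2\,u\wedge m_s+(us)\wedge(st).
$$
Subtract this from the same identity with $s$ and~$t$ exchanged. Since $m_s/m_t=\kappa\nu$, we obtain
$$
\delta\psi(\Phi)=\lambda_\Phi\wedge\mu_\Phi-2\,u\wedge\kappa-2\,v_1\wedge\nu+2\,v_4\wedge\nu .
$$
The last three terms are invariant under the rotations $(2,3)$, $(3,4)$, and~$(1,2)$, respectively. So they depend only on $(L,U)$, on~$(L,W)$, and on~$(W,U)$, respectively. By~\eqref{eq_cycle}, $\delta\beta(c)=\D(c)^-$.

This computation remains valid if the coordinates of $p^0$ and~$q^0$ are indeterminates. Hence, by~(B1), $\beta(c)$ does not depend on~$(p^0,q^0)$. It follows that $\beta(gc)=\beta(c)$ for $g\in\SO_4(F)$. The reflection $v_3\mapsto-v_3$ exchanges $p$ and~$q$, so it changes the signs of $\psi$ and~$\beta$. Thus $\beta$ descends to~$\CS(F)$.
\end{proof}

The next lemma is proved by the usual homological argument, cf.~\cite{Dup01},~\cite{Cat03}.

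\begin{lem}\label{lem_eta}
There is an isomorphism $\eta$ of~$\CB(F)$ onto the kernel of~$\D$ in~$\CS(F)$, natural for embeddings of fields over~$\Qb$.
\end{lem}

\begin{proof}
Let $M_1$ be the $\Q$-vector space with basis the regular lines. Let $M_2=\bigoplus_WI(W)$, where $I(W)$ consists of the combinations of regular lines in~$W$ with zero sum of coefficients. Let $M_3$ be the direct sum over~$U$ of the spaces of $1$-cycles composed of edges $(L,W)$ inside~$U$. The natural sequence
\begin{equation}\label{eq_resolution}
0\to\St\to M_3\to M_2\to M_1\to\Q\to0
\end{equation}
is exact. At~$M_2$ this follows from~\eqref{eq_cone}, at~$M_1$ from joining two lines through a general third one, and elsewhere from the definitions.

Write $H_j(M)=H_j(\rO_4(F);M\otimes\det)$. Each $M_j$ is induced from the stabilizer of a subspace. For $j=1,3$, this stabilizer contains a central reflection that acts trivially on the corresponding summand and has determinant~$-1$. Hence $H_*(M_1)=H_*(M_3)=0$, and \eqref{eq_resolution} gives an exact sequence
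$$
H_2(M_2)\to H_3(\Q)\to\CS(F)\to H_1(M_2).
$$
The group $H_j(\rO_2;\det)$ is $\Lambda^jA(F)$ for odd~$j$ and zero for even~$j$. The reflection argument also gives $H_j(\rO_2;I(W)\otimes\det)=H_{j+1}(\rO_2;\det)$. By the K\"unneth formula, $H_2(M_2)=0$ and $H_1(M_2)=A(F)\otimes A(F)$.

Let $c\in\St$. The bar chain $\sum_U[r_U]\otimes\partial c_U$ with coefficients in $M_3\otimes\det$ has boundary~$\pm2c$. So, up to this factor, the image of~$c$ in~$H_1(M_2)$ is represented by $\sum n_{(L,W,U)}[r_U]\otimes L$. For each~$W$, this is a combination of cycles $([r_U]-[r_{U'}])\otimes(L-L')$. Here $L-L'$ corresponds to~$\lambda_L/\lambda_{L'}$, and $[r_U]-[r_{U'}]$ corresponds to the rotation~$r_Ur_{U'}$, that is, to~$\mu_U/\mu_{U'}$. Hence the map $\CS(F)\to H_1(M_2)$ is a non-zero multiple of~$\D$.

Finally, $H_3(\Q)$ is the part of $H_3(\SL_2(F)^2;\Q)=H_3(\SL_2(F);\Q)^2$ that is odd under the exchange of the factors. By~(B3), it is isomorphic to~$\CB(F)$.
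\end{proof}

The group $\Aut(\C/\Qb)$ acts on $\CS$, $\CP$, and~$A$, compatibly with $\D$, $\beta$, and~$\eta$. This gives a convenient way to prove identities.

\begin{lem}\label{lem_sign}
Let $k\subset\C$ be a countable algebraically closed field, and let $E=k(t_1,\dots,t_n)\subset\C$ be a purely transcendental extension. Let $\xi$ be an element of $\CB$ or of~$\ker\D$ that comes from $\CP(\overline{E})$ or~$\CS(\overline{E})$, respectively. Suppose that $\xi$ is fixed by~$\Aut(\C/E)$ and that some element of~$\Aut(\C/k)$ sends $\xi$ to~$-\xi$. Then $\xi=0$.
\end{lem}

\begin{proof}
The map $A(\overline{E})\to A$ is injective, so $\xi$ is the image of some $\alpha\in\CB(\overline{E})$, via~$\eta$ in the second case. Replacing $\alpha$ by the average of its finite Galois orbit does not change this image. By (B2) and~(B1), the average comes from~$\CB(k)$. So $\xi$ is fixed by~$\Aut(\C/k)$, whence $\xi=-\xi$.
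\end{proof}

\section{Proof of the main result}

From now on $F=\C$. Theorems \ref{thm_main} and~\ref{thm_equiv} will be derived from the following statement.

\begin{theorem}\label{thm_precise}
The map $\beta$ restricts to an isomorphism $\ker\D\to\CB$. For every $c\in\ker\D$ there are an integer $N>0$ and a polyhedron~$P$ glued from the triangles~\eqref{eq_triples} such that $[P]=Nc$.
\end{theorem}

\subsection{A disc with rigid faces}
Write $V=W_1\oplus W_2$, where $W_1$ is spanned by the first two and $W_2$ by the last two basis vectors. For $a,b\in\C^*$, let $g_a$ be the rotation of~$W_1$ that multiplies $v_1\pm iv_2$ by~$a^{\pm1}$, and let $h_b$ be the rotation of~$W_2$ that multiplies $v_3\pm iv_4$ by~$b^{\pm1}$. These rotations generate a commutative group $\T\subset\SO_4(\C)$. Put
$$
x_a=g_a(1,0,0,0),\qquad w_b=h_b(0,0,1,0),\qquad \Theta(a,b)=(1-g_a)(1-h_b)\in\Q[\T].
$$
For $a,b\ne\pm1$ consider the quadrangle and the pair of triangles
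\begin{align*}
R(a,b)&=\Theta(a,b)\cdot(x_1,w_1)=(x_1,w_1)-(x_a,w_1)-(x_1,w_b)+(x_a,w_b),\\
C(a,b)&=(x_1,x_a,w_1)-(x_1,x_a,w_b).
\end{align*}
All sides of~$R(a,b)$ have length~$\pi/2$, and $\partial C(a,b)=-R(a,b)$.

Each flag of a triangle $(x,x',w)$ with $x,x'\in W_1$ and $w\in W_2$ is determined by $w$ and only one of the points $x$,~$x'$. Collecting the flags accordingly, we get
\begin{equation}\label{eq_flC}
\fl C(a,b)=\Theta(a,b)\cdot\Xi ,
\end{equation}
where $\Xi$ does not depend on $a$ and~$b$. Namely, with $L=\C x_1$, $L'=\C w_1$, and $U=W_1+L'$,
$$
\Xi=(L,W_1,U)-(L,L+L',U)+(L',L+L',U).
$$
The rotation $g_ah_b$ multiplies the numbers $\lambda$ and~$\mu$ of the flag $(L,W_1,U)$ by $a^{-2}$ and~$b^{-2}$. So the common edge of the two triangles of~$C(a,b)$ contributes $4\,a\otimes b$ to the Dehn invariant.

Put $\theta=\pi/12$, $\varepsilon=e^{2i\theta}$, and $\zeta=\varepsilon^2=e^{i\pi/3}$. Condition~\eqref{eq_tan} below says that the tangents of two half-angles are proportional. Relations of this kind are familiar from Bricard's octahedra~\cite{Bri97} and Gaifullin's flexible cross-polytopes~\cite{Gai14a}.

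\begin{lem}\label{lem_disc}
Suppose that $a,b\notin\{0,\pm1\}$ and
\begin{equation}\label{eq_tan}
\cos\theta\cdot\frac{a-1}{a+1}=i\sin\theta\cdot\frac{b-1}{b+1}\,.
\end{equation}
Then $R(a,b)$ is the boundary of a chain $D(a,b)$ of twelve triangles of the shapes~\eqref{eq_triples}. Its vertices are defined over~$\Qb(a,b)$.
\end{lem}

\begin{proof}
Put
$$
y=\cos\theta\,\frac{x_1+x_a}{1+\langle x_1,x_a\rangle}+\sin\theta\,\frac{w_1+w_b}{1+\langle w_1,w_b\rangle}\,.
$$
Then $\langle y,x\rangle=\cos\theta$ for $x\in\{x_1,x_a\}$ and $\langle y,w\rangle=\sin\theta$ for $w\in\{w_1,w_b\}$. Since $1+\langle x_1,x_a\rangle=(a+1)^2/(2a)$, we have
$$
\langle y,y\rangle=1-\cos^2\theta\left(\frac{a-1}{a+1}\right)^2-\sin^2\theta\left(\frac{b-1}{b+1}\right)^2=1 .
$$

Take one of the four pairs~$(x,w)$. The vector $n=y-x\cos\theta-w\sin\theta$ is isotropic and lies in the regular plane orthogonal to $x$ and~$w$. It is non-zero, because $x_1$ and~$x_a$ are linearly independent. Hence this plane contains a unique unit vector~$o$ with $\langle o,y\rangle=\langle o,n\rangle=\cos(11\pi/24)$. The three triangles of the chain
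$$
G(x,w)=(o,x,w)+(o,w,y)+(o,y,x)
$$
have the side lengths~\eqref{eq_triples}, in this order. Their Gram determinants are $1$, $\cos^2\theta-\sin^2(\theta/2)$, and $\sin^2\theta-\sin^2(\theta/2)$. These are positive, so the triangles are non-degenerate. Since $\partial G(x,w)=(x,w)+(w,y)+(y,x)$, we may take
\[
D(a,b)=G(x_1,w_1)-G(x_a,w_1)-G(x_1,w_b)+G(x_a,w_b).\qedhere
\]
\end{proof}

\subsection{Generators of the scissors congruence group}
Condition~\eqref{eq_tan} is equivalent to $ab-1=\varepsilon(b-a)$. For a transcendental number~$z$ put
$$
a(z)=\varepsilon^{-1}(1-\zeta^{-1}z),\qquad b(z)=\frac{\varepsilon z}{1-z}\,.
$$
As $\zeta+\zeta^{-1}=1$, both $ab-1$ and $\varepsilon(b-a)$ are then equal to $(2z-1-\zeta^{-1}z^2)/(1-z)$. We obtain a polyhedron
$$
Q(z)=D\bigl(a(z),b(z)\bigr)+C\bigl(a(z),b(z)\bigr)
$$
with $14$ faces. Edges whose lengths lie in~$\pi\Q$ contribute nothing to~\eqref{eq_Dehn}, so
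\begin{equation}\label{eq_DQ}
\D(Q(z))=4\,a(z)\otimes b(z).
\end{equation}
Let $S_3$ act on~$z$ by the six substitutions of the cross-ratio, and put
$$
\tau(z)=-\frac1{16}\sum_{\pi\in S_3}\sgn(\pi)\,[Q(\pi z)]\in\CS .
$$

\begin{lem}\label{lem_sigma}
There is an $\Aut(\C/\Qb)$-equivariant homomorphism $\sigma\colon\CP\to\CS$ such that $\D\sigma=\delta$ and $\beta\sigma=\mathrm{id}$. Its image lies in the span of the classes~$[Q(z)]$.
\end{lem}

\begin{proof}
We first show that $\D\tau(z)=\delta[z]$. Denote by $X$, $Y$, $Z$ the classes of $z$, $1-z$, $z-\zeta$ in~$A$, written additively. The even substitutions are $z$, $z'=1/(1-z)$, and $z''=1-1/z$. We have $z'-\zeta=\zeta(z-\zeta)/(1-z)$ and $z''-\zeta=\zeta^{-1}(z-\zeta)/z$. Hence the sum of $a\otimes b$ over these substitutions is
$$
Z\otimes(X-Y)+(Z-Y)\otimes(-X)+(Z-X)\otimes Y=Y\otimes X-X\otimes Y=-2\delta[z].
$$
The sum over the odd substitutions is $-2\delta[1/z]=2\delta[z]$, and the claim follows from~\eqref{eq_DQ}.

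Therefore $\beta\tau(z)-[z]\in\CB$. This element changes sign under an automorphism that sends $z$ to~$1/z$. By Lemma~\ref{lem_sign} with $E=\Qb(z)$, we get $\beta\tau(z)=[z]$.

Regard $\tau$ as an alternating function of quadruples with transcendental cross-ratio. Consider five points projectively equivalent to $(0,1,\infty,t_1,t_2)$, with $t_1$ and~$t_2$ algebraically independent. Their five-term sum for~$\tau$ lies in~$\ker\D$. A transposition of two points is induced by an automorphism of~$\Qb(t_1,t_2)$, and it changes the sign of this sum. So the sum vanishes by Lemma~\ref{lem_sign}.

For any four distinct points, choose $t$ transcendental over their field of definition and put
$$
\sigma(z_0,z_1,z_2,z_3)=\sum_{j=0}^3(-1)^j\,\tau(t,z_0,\dots,\widehat{z_j},\dots,z_3).
$$
Suppose that $t$ and~$t'$ are algebraically independent over that field. Then the five-term relations just proved apply to $t$, $t'$, and any three of the~$z_j$, and their alternating sum shows that $t$ and~$t'$ give the same result. Any two choices can be compared with a third, so $\sigma$ does not depend on~$t$. Hence $\sigma$ is $\mathrm{PGL}_2(\C)$-invariant and $\Aut(\C/\Qb)$-equivariant. It satisfies all five-term relations, as one sees by using a single~$t$ for the five terms. The remaining assertions follow from those for~$\tau$.
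\end{proof}

Let $\iota\in\SO_4(\C)$ be the map $(v_1,v_2,v_3,v_4)\mapsto(v_3,v_4,v_1,v_2)$. For $a,b\ne\pm1$, the chain $C(a,b)+\iota C(b,a)$ is the boundary of a tetrahedron. Its Dehn invariant is $4(a\otimes b+b\otimes a)$, and its flag cycle is $\Theta(a,b)(\Xi+\iota\Xi)$. The last expression is zero if $a$ or~$b$ equals~$\pm1$. Since $1-g_{aa'}=(1-g_a)+g_a(1-g_{a'})$, and likewise for~$b$, its class in~$\CS$ is bimultiplicative. We get an equivariant homomorphism
$$
J\colon A\otimes A\to\CS,\qquad J(a\otimes b)=\tfrac18\bigl[\Theta(a,b)(\Xi+\iota\Xi)\bigr],\qquad \D J(\omega)=\omega^+ .
$$

\begin{propos}\label{propos_decomp}
For every $c\in\CS$ we have $c=J\D(c)+\sigma\beta(c)$.
\end{propos}

\begin{proof}
The endomorphism $\CE=\mathrm{id}-J\D-\sigma\beta$ commutes with $\Aut(\C/\Qb)$, and $\D\CE=\D-\D^+-\D^-=0$.

Represent $c$ by a cycle $\sum_Uc_U$ defined over a countable algebraically closed field~$k$. Let $m$ be the line spanned by $(1,t_1,t_2,t_3)$, where the~$t_j$ are algebraically independent over~$k$. By~\eqref{eq_cone}, the chains $d_U=c_U-\cone_m(\partial c_U)$ are cycles, and their sum is~$c$. It remains to show that $\CE(d_U)=0$.

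Let $E=k(t_1,t_2,t_3,t)$, where $t$ is a further variable, used to compute~$\sigma$. The element $\CE(d_U)$ comes from~$\CS(\overline{E})$ and is fixed by~$\Aut(\C/E)$. The line $r_Um$ is also generic over~$k$, so some element of~$\Aut(\C/k)$ sends $m$ to~$r_Um$. Since $r_U$ fixes every subspace of~$U$, this automorphism sends $d_U$ to~$r_Ud_U$, whose class is~$-[d_U]$. By Lemma~\ref{lem_sign}, $\CE(d_U)=0$.
\end{proof}

\subsection{Cancellation of edges}
The following lemma is the key step. It can be read as a statement about signed tilings by translates of rectangles. The use of commutative algebra in such problems is classical, see for instance~\cite{Bar82}.

\begin{lem}\label{lem_syzygy}
Suppose that $\sum_{j=1}^rn_j\,a_j\otimes b_j=0$ in $A\otimes A$, where $n_j\in\Q$ and $a_j,b_j\in\C^*$. Then there are $\rho_1,\dots,\rho_r\in\Q[\T]$ such that the sum of the coefficients of~$\rho_j$ is~$n_j$ and
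$$
\sum_{j=1}^r\rho_j\,\Theta(a_j,b_j)=0 .
$$
\end{lem}

\begin{proof}
Let $\Gamma\subset\T$ be generated by all $g_{a_j}$ and~$h_{b_j}$, and let $\Gamma_0$ be its torsion subgroup. The average of the elements of~$\Gamma_0$ is an idempotent with sum of coefficients~$1$, and it generates an ideal of~$\Q[\Gamma]$ isomorphic to $\Omega=\Q[\Gamma/\Gamma_0]$. So it is enough to solve the problem in~$\Omega$.

The ring $\Omega$ is a ring of Laurent polynomials. Its completion~$\widehat\Omega$ at the augmentation ideal is a power series ring whose space of linear forms is~$\Gamma\otimes\Q$, and $g\in\Gamma$ becomes the exponential of the linear form $g\otimes1$. Let $X_j$ and~$Y_j$ be the linear forms corresponding to $g_{a_j}$ and~$h_{b_j}$. Then
$$
\Theta(a_j,b_j)=(1-e^{X_j})(1-e^{Y_j})=u_jX_jY_j ,
$$
where $u_j$ is a power series with constant term~$1$. The given tensor relation already holds in the tensor product of the subspaces of~$A$ spanned by the~$a_j$ and by the~$b_j$. Hence $\sum n_jX_jY_j=0$, that is,
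$$
\sum_j n_ju_j^{-1}\,\Theta(a_j,b_j)=0\quad\text{in }\widehat\Omega .
$$
Since $\Omega$ is Noetherian, $\widehat\Omega$ is flat over it. So the relation $(n_ju_j^{-1})_j$ is an $\widehat\Omega$-linear combination of relations among the $\Theta(a_j,b_j)$ that have entries in~$\Omega$. Replace the coefficients of this combination by their constant terms. The result is a relation $(\rho_j)_j$ over~$\Omega$ in which $\rho_j$ has augmentation~$n_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_precise}]
By Lemma~\ref{lem_sigma} and Proposition~\ref{propos_decomp}, the maps $\beta\colon\ker\D\to\CB$ and $\sigma\colon\CB\to\ker\D$ are mutually inverse. In particular, every $c\in\ker\D$ has the form $\sum n_j[Q(z_j)]$ with $n_j\in\Q$. Put $a_j=a(z_j)$ and $b_j=b(z_j)$. By~\eqref{eq_DQ}, $\sum n_j\,a_j\otimes b_j=0$. Take $\rho_j$ as in Lemma~\ref{lem_syzygy}, let $N$ be a common denominator of their coefficients, and put
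$$
P=\sum_jN\rho_j\cdot D(a_j,b_j).
$$
This is an integral chain of triangles of the shapes~\eqref{eq_triples}. Its boundary is $N\sum\rho_j\Theta(a_j,b_j)\cdot(x_1,w_1)=0$, so it defines a polyhedron. By~\eqref{eq_flC}, we also have $\sum\rho_j\fl C(a_j,b_j)=0$. Therefore
$$
\fl(P)=N\sum_j\rho_j\fl Q(z_j).
$$
Rotations act trivially on~$\CS$, so $[P]=N\sum n_j[Q(z_j)]=Nc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Each of (b) and~(c) implies~(a) by~\eqref{eq_Dehn}, and (a) implies~(b) by Theorem~\ref{thm_precise}.

To deduce~(c) from~(a), consider the polarity $(L,W,U)\mapsto(U^\perp,W^\perp,L^\perp)$. It induces an involution $c\mapsto c^\perp$ of~$\CS$. It reverses the order of the columns of a frame and so replaces $(\lambda,\mu)$ by $(-\mu^{-1},-\lambda^{-1})$. Hence it preserves~$\ker\D$. Choose a polyhedron~$P'$ glued from the triangles~\eqref{eq_triples} with $[P']=N[P]^\perp$.

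Fix a unit normal~$n_U$ to every subspace~$U$ spanned by a face of~$P'$. The faces around a vertex~$x$ of~$P'$, taken in cyclic order, give a closed polygon with vertices~$n_U$ in~$x^\perp$. Discard its sides with equal ends. Each remaining side spans~$W^\perp$, where $W$ is spanned by the corresponding edge of~$P'$. Cone the polygon from a general unit vector of~$x^\perp$. Every side occurs with opposite orientations at the two ends of its edge, so these cones form a polyhedron~$P''$.

Inside each cone, adjacent triangles are coplanar and the flags through their common edge cancel. The remaining flags give $\fl(P'')=\pm\fl(P')^\perp$, so $[P'']=N[P]$ for a suitable orientation. The dihedral angle between $x^\perp$ and~$x'^\perp$ equals the length of the edge~$(x,x')$, up to sign and modulo~$\pi$. Thus all dihedral angles of~$P''$ are multiples of~$\pi/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_equiv}]
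Clearly (b) implies~(c). Assume~(c), and let $\xi\in\CB$. By Theorem~\ref{thm_precise}, $N\xi=\beta(P)$ for some polyhedron~$P$ glued from the triangles~\eqref{eq_triples}. Its configuration space~$\Sigma$ is defined over~$\Qb$. So an irreducible component through~$P$ contains a point~$P'$ with algebraic coordinates, and a complex flexion joins $P$ to~$P'$. By~(c), $N\xi=\beta(P')$. This element comes from~$\CB(\Qb)$, which proves~(a).

Now assume~(a). Any two points in a connected component of~$\Sigma$ are joined by a chain of irreducible curves. So it suffices to prove that $[P_{y_0}]=[P_{y_1}]$ for a morphism $y\mapsto P_y$ from a smooth irreducible curve~$Y$ to~$\Sigma$ and two points $y_0,y_1\in Y$.

The Gram matrices of the faces are constant. Hence the flags of~$P_y$ have frames that depend regularly on~$y$. Choose a constant pair $(p^0,q^0)$ that is general for both $P_{y_0}$ and~$P_{y_1}$. The formulae for $\D$ and~$\beta$ give
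$$
\D_Y=\sum_e\exp(2i\ell_e)\otimes f_e\,,\qquad \beta_Y\in\CP(\C(Y)),\qquad \delta\beta_Y=\D_Y^- ,
$$
where the~$f_e$ are invertible regular functions on~$Y$.

Let $y$ be a point of the smooth compactification of~$Y$. The tame symbol at~$y$ vanishes on the image of~$\delta$, so $\prod_e\exp(2i\ell_e)^{\ord_y f_e}$ is trivial in~$A$. Expand the first factors of~$\D_Y$ in a $\Q$-basis of~$A$. Then each of the resulting second factors has zero divisor, and hence is constant. Thus $\D_Y\in A\otimes A$, and $\D(P_y)=\D_Y$ for all $y\in Y$. (This is an algebraic form of the argument of~\cite{GaIg17}.)

It follows that $\beta_Y-\beta(P_{y_0})\in\CB(\C(Y))$. The algebraic closure of~$\C(Y)$ is isomorphic to~$\C$. By~(a), over this closure our element becomes equal to some $\alpha\in\CB(\Qb)$. Specializing at places over $y_0$ and~$y_1$, we find in~$\CP$ that $\alpha=0$ and $\alpha=\beta(P_{y_1})-\beta(P_{y_0})$. So $P_{y_0}$ and~$P_{y_1}$ have the same invariants $\D$ and~$\beta$. By Proposition~\ref{propos_decomp}, $[P_{y_0}]=[P_{y_1}]$.
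\end{proof}

\section{On real polyhedra}\label{section_real}

We close by comparing $\CS$ with the classical scissors congruence group of~$\bH^3$. This comparison was not used above.

The classical group is uniquely divisible, and it is obtained from flags of geodesic subspaces in the same way as $\CS$ is obtained from flags of regular subspaces, see~\cite[Chapters~2 and~8]{Dup01}. So it maps to~$\CS$, and this map is injective. Indeed, $\R\otimes(\R/\pi\Q)$ embeds in $A\otimes A$, so an element of the kernel has zero classical Dehn invariant. The argument of Lemma~\ref{lem_eta}, applied to the real analogue of~\eqref{eq_resolution}, shows that it comes from some $\xi\in H_3(\SL_2(\C);\Q)$ with $\bar\xi=-\xi$. The group $\SL_2(\C)$ acts on~$\X$ through $g\mapsto(g,\bar g)$, so $\xi$ is sent to $(\xi,-\xi)$. Since $\eta$ is injective, $\xi=0$.

Hence statement~(b) of Theorem~\ref{thm_equiv} contains Connelly's conjecture for bounded polyhedra in~$\bH^3$. By that theorem, any proof of his conjecture that extends to complex flexions would prove the Rigidity Conjecture.

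Our construction does not stay inside~$\bS^3$, because the vector~$n$ in Lemma~\ref{lem_disc} is non-zero and isotropic. We do not know whether every polytope in $\bS^3$ or~$\bH^3$ with zero Dehn invariant has a multiple that is scissors congruent to a real polyhedron with dihedral angles in~$\pi\Q$.

\end{document}
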